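\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent\textbf{Proof. }}

\begin{document}

\title{Holomorphy and Sewing Independence of Higher Genus Partition
Functions for Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partition function of a vertex operator algebra on a Riemann
surface of any genus sewn from spheres and tori. For the universal Virasoro
and principal $W$-algebras, whenever they are simple, we prove that it is
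holomorphic on the whole sewing domain provided that the shifted level
avoids an explicit set of Liouville numbers. Some such exception is
necessary: the genus two Virasoro partition function diverges for a residual
set of central charges $c<1$. Finally, for every vertex operator algebra of
CFT type with a non-degenerate invariant form, we show that the partition
function normalized by that of the free boson does not depend on the local
coordinates used for sewing. In particular, it is the same in the two genus
two schemes of Mason and Tuite.
\end{abstract}

\tableofcontents

\section{Introduction}

The graded dimension $\sum_n \dim V_n\,q^n$ of a vertex operator algebra
(VOA) $V$ is the first member of a family of power series, one for each way
of sewing a compact Riemann surface from simpler pieces. At genus one,
convergence is a matter of counting states. At higher genus the coefficients
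involve the inverse of the invariant bilinear form on $V_n$, and it is not
clear that the series converges at all.

\medskip
Mason and Tuite \cite{MT} considered two such series at genus two, obtained
by joining two tori or by adding a handle to one torus:
\begin{eqnarray}
Z^{(2)}_{V,\epsilon}(\tau_1,\tau_2,\epsilon)&=&\sum_{n\ge0}\epsilon^n
\sum_{u\in V_{[n]}}Z^{(1)}_V(u,\tau_1)Z^{(1)}_V(\bar u,\tau_2),\label{Zeps}\\
Z^{(2)}_{V,\rho}(\tau,w,\rho)&=&\sum_{n\ge0}\rho^n
\sum_{u\in V_{[n]}}Z^{(1)}_V(\bar u,u,w,\tau).\label{Zrho}
\end{eqnarray}
For Heisenberg and lattice VOAs they evaluated both series and proved that
they are holomorphic on the sewing domains $\mathcal D^\epsilon$ and
$\mathcal D^\rho$. The two functions differ. However, if $M$ is the rank one
Heisenberg VOA and $c$ is the central charge of $V$, the \emph{normalized}
partition functions $\hat Z_V=Z_V/Z_M^c$ satisfy
\begin{equation}
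\hat Z^{(2)}_{V,\epsilon}=\hat Z^{(2)}_{V,\rho}\label{equal}
\end{equation}
for a lattice VOA, because each side is a Siegel theta function. Mason and
Tuite expected holomorphy to hold far more generally, conjectured analogs of
(\ref{equal}) for rational VOAs at any genus, and asked for a proof that does
not compute the two sides.

\medskip
Much has been done since. Gui \cite{G} proved convergence of sewing at all
genera for $C_2$-cofinite VOAs, using the differential equations satisfied
by conformal blocks. For holomorphic VOAs, Codogni \cite{Co} and Carpi and
Codogni \cite{CC} identified $\hat Z_V$ with a Teichm\"uller modular form.
For a general VOA, Hurley and Tuite \cite{HuT} tested (\ref{equal}) in a
degeneration limit, and Tuite and Welby \cite{TW} expressed Virasoro
correlation functions in terms of $\hat Z_V$. Where $C_2$-cofiniteness
fails, there are methods based on positivity. Henriques and Tener \cite{HT}
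attach bounded operators to genus zero surfaces for any conformal net and
prove the trace class condition; this covers the Virasoro VOA with $c\ge1$.
Baverez, Guillarmou, Kupiainen, Rhodes and Xie \cite{BGKRX} construct
Virasoro blocks at all genera for $c>25$ and almost all internal weights in
the Liouville spectrum. For complex $c$, Le Floch \cite{LF1}, \cite{LF2}
proves convergence of instanton sums which correspond to blocks of genus zero
and one, and finds a Diophantine condition for $c\le 1$. As far as we know,
none of these methods reaches the partition function of genus two or more for
a Virasoro or $W$-algebra which is neither unitary nor $C_2$-cofinite.

\medskip
We prove three results. Let $W^k(\mathfrak g)$ be the universal principal
$W$-algebra of a simple Lie algebra $\mathfrak g$, and put $t=k+h^\vee\ne0$.
It is never $C_2$-cofinite, and it is simple unless $t$ is a positive
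rational number. For $\mathfrak g=\mathfrak{sl}_2$ it is the Virasoro VOA
with $c=13-6t-6/t$. Let $\mathcal E$ be the set of irrational $t>0$ such that,
for some $\beta>0$,
\begin{equation}
|mt-n|<e^{-\beta m^2}\label{E}
\end{equation}
has infinitely many solutions in positive integers $m,n$. It consists of
Liouville numbers, and so has Hausdorff dimension zero.

\begin{itemize}
\item[(A)] If $W^k(\mathfrak g)$ is simple and $t\in\C\setminus\mathcal E$,
its partition function converges absolutely to a holomorphic function on the
\emph{whole} sewing domain, for every scheme of any genus built from spheres
and tori (Theorem \ref{ThmHol}). This includes $\mathcal D^\epsilon$ and
$\mathcal D^\rho$, and every complex Virasoro central charge outside
$(-\infty,1]$.
\item[(B)] For a residual set of $t>0$, the Virasoro series (\ref{Zeps})
converges on no open subset of $\mathcal D^\epsilon$ (Theorem \ref{ThmDiv}).
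So the expectation of holomorphy is false for general VOAs.
\item[(C)] For \emph{every} VOA of CFT type with a non-degenerate invariant
form, (\ref{equal}) holds as an identity of formal power series. So does its
analog at any genus, for any two schemes based on the same pants
decomposition (Theorem \ref{ThmComp}). No rationality, finiteness or
unitarity is needed.
\end{itemize}

Sections 2 and 3 set up sewing schemes and their partition functions. In
Section 4 we bound free bosonic amplitudes by means of Grunsky's inequality.
A $W$-algebra sits inside a Heisenberg VOA, so this reduces (A) to showing
that the inverse of its invariant form grows subexponentially in the Fock
space norm. Section 5 contains the main new estimate, which is the rank one
case of this statement. It rests on the lower bound
\begin{equation*}
\sum_{n\ge1}\|L(n)v\|^2\ge C^{-1}N^{9/7}\|v\|^2
\end{equation*}
for vectors $v$ of level $N$ in suitable Fock modules. What matters is that
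the exponent exceeds $1$. In Section 6 we pass to higher rank by factorizing
along the Weyl group, and to real $t>0$ by Jensen's inequality, and we prove
(B). Section 7 proves (C), and Section 8 lists what remains open. A
Diophantine estimate is left to the Appendix.

\section{Riemann Surfaces from Sewn Spheres and Tori}

\subsection{Sewing schemes}

A \emph{sewing scheme} consists of the following data.
\begin{itemize}
\item[(i)] Finitely many surfaces $\mathcal S_v$, each a Riemann sphere or a
torus $\C/\Lambda_\tau$, where $\Lambda_\tau=2\pi i(\mathbb Z\tau\oplus
\mathbb Z)$ and $\tau$ lies in the upper half-plane $\mathbb H_1$.
\item[(ii)] Finitely many distinct punctures $x_j$, grouped in pairs
$e=\{j,\bar j\}$. The graph with vertices $v$ and edges $e$ is connected.
\item[(iii)] Germs of univalent maps $\phi_j$ with $\phi_j(0)=x_j$, defining
local coordinates $z_j$. They are arbitrary on a sphere, and
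$\phi_j(z)=x_j+z$ on a torus.
\end{itemize}
Radii $r_j>0$ are \emph{admissible} if the $\phi_j$ extend univalently to the
disks $|z|<r_j$ and have disjoint images. For $0<|\epsilon_e|<r_jr_{\bar j}$
we remove the disks $|z_j|\le|\epsilon_e|/r_{\bar j}$ and identify the
remaining annuli by $z_jz_{\bar j}=\epsilon_e$. The parameters of the scheme
are the $\epsilon_e$, the moduli of the tori and the positions of their
punctures. The \emph{sewing domain} $\mathcal D$ is the open set of
parameters for which $|\epsilon_e|<r_jr_{\bar j}$ for all $e$, with some
admissible radii. A scheme is \emph{trivalent} if every $\mathcal S_v$ is a
sphere with three punctures.

Write $q=e^{2\pi i\tau}$, and let $D(q)$ be the length of a shortest nonzero
vector of $\Lambda_\tau$. The $\epsilon$-formalism of \cite{MT} has two tori
and one edge. The $\rho$-formalism has one torus, with punctures at $0$ and
$w$. Their domains are\footnote{The bound by $D(q)$ for $\mathcal D^\rho$ is
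part of the construction in \cite{MT}, Section 2.3, although it is not
repeated in the displayed definition there. We also allow $\rho=0$.}
\begin{equation*}
\mathcal D^\epsilon:\ |\epsilon|<\tfrac14D(q_1)D(q_2),\qquad
\mathcal D^\rho:\ 2|\rho|^{1/2}<\min\{D(q),\operatorname{dist}(w,\Lambda_\tau)\}.
\end{equation*}

\subsection{The moment matrix}

Fix one surface $\mathcal S$ of a scheme, and rescale its coordinates so that
the radii $r_j=1$ are admissible. Let $\varpi(x,y)$ be $dx\,dy/(x-y)^2$ on the
sphere and $P_2(\tau,x-y)\,dx\,dy$ on the torus. Here $P_2$ is the Weierstrass
function plus the constant which makes its integral along the period $2\pi i$
vanish. Define a symmetric matrix $B$ by
\begin{equation}
\varpi(\phi_i(z),\phi_j(z'))-\frac{\delta_{ij}\,dz\,dz'}{(z-z')^2}
=\sum_{m,n\ge1}\sqrt{mn}\,B_{im,jn}\,z^{m-1}z'^{\,n-1}dz\,dz'.\label{B}
\end{equation}
The following is a form of Grunsky's inequality.

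\begin{lemma}\label{LemGrunsky}
$B$ has operator norm at most $1$ on $\ell^2$.
\end{lemma}

\pf Let $y=(y_{im})$ be finitely supported. Multiply the coefficient of
$z^{m-1}dz$ in $\varpi(\phi_i(z),\cdot)$ by $y_{im}/\sqrt m$ and sum. We get a
meromorphic differential $\vartheta$ whose expansion at $x_j$ is
\begin{equation*}
\sum_{n\ge1}\sqrt n\left(y_{jn}z^{-n-1}+(By)_{jn}z^{n-1}\right)dz.
\end{equation*}
It has no residues, and on a torus one of its two periods is zero. So the
period terms in Riemann's bilinear relation vanish. Integrating over the
complement of the disks $|z_j|\le r<1$ gives
\begin{equation*}
0\le\frac i2\int\vartheta\wedge\bar\vartheta
=\pi\sum_{j,n}\left(|y_{jn}|^2r^{-2n}-|(By)_{jn}|^2r^{2n}\right).
\end{equation*}
Now let $r\to1$. $\square$

\section{Partition Functions for Vertex Operator Algebras}

\subsection{The Li-Zamolodchikov metric and changes of coordinate}

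Let $V=\bigoplus_{n\ge0}V_n$ be a VOA with $V_0=\C\vac$, conformal vector
$\omega$ and central charge $c$. Whenever we speak of its partition function,
we assume that $V$ has a non-degenerate invariant bilinear form with
$\langle\vac,\vac\rangle=1$, the Li-Zamolodchikov (Li-Z) metric \cite{FHL},
\cite{Li}. Put
\begin{equation*}
\Pi_n=\sum_u u\otimes\bar u\in V_n\otimes V_n,
\end{equation*}
where $\{u\}$ and $\{\bar u\}$ are dual bases of $V_n$. Since $L(m)$ and
$L(-m)$ are adjoint,
\begin{equation}
(L(m)\otimes1)\Pi_n=(1\otimes L(-m))\Pi_{n-m}.\label{Ishi}
\end{equation}

For $\psi(z)=b_0\exp(\sum_{n\ge1}b_nz^{n+1}\partial_z)z$ set
$U(\psi)=b_0^{L(0)}\exp(\sum_{n\ge1}b_nL(n))$. By Huang's results \cite{H}
(see also \cite{FB}, Chapter 6), in any VOA graded as above we have
$U(\psi_1\circ\psi_2)=U(\psi_1)U(\psi_2)$ and
\begin{equation}
U(\psi)Y(u,z)U(\psi)^{-1}=Y(U(\psi_z)u,\psi(z)),\label{Huang}
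\end{equation}
where $\psi_z(y)=\psi(z+y)-\psi(z)$. Also
$U(\psi_z)\omega=\psi'(z)^2\omega+\frac c{12}\{\psi,z\}\vac$, with
$\{\psi,z\}$ the Schwarzian derivative. In particular $U_0=U(e^z-1)$ is an
isomorphism from $V$ onto Zhu's square bracket VOA \cite{Z}.

\subsection{The partition function of a sewing scheme}

Each $\mathcal S_v$ carries an \emph{amplitude} $\Psi_v$, which is a linear
form on the tensor product of one copy of $V$ for each puncture. On a sphere,
choose an affine coordinate in which the punctures are finite and put
\begin{equation}
\Psi_v(\otimes_ju_j)=Z_V^{(0)}(\ldots;U(\phi_j-x_j)u_j,x_j;\ldots).\label{Psi0}
\end{equation}
Here $Z^{(0)}_V(v_1,x_1;\ldots;v_n,x_n)$ is the rational function given by the
coefficient of $\vac$ in $Y(v_1,x_1)\cdots Y(v_n,x_n)\vac$. By M\"obius
invariance, (\ref{Psi0}) does not depend on the affine coordinate. On a torus
put
\begin{equation}
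\Psi_v(\otimes_ju_j)=Z_V^{(1)}(\ldots;U_0u_j,x_j;\ldots;\tau),\label{Psi1}
\end{equation}
where $Z^{(1)}_V$ is Zhu's $n$-point function, the trace over $V$ of
$\prod_jY(e^{x_jL(0)}v_j,e^{x_j})\,q^{L(0)}$. As in \cite{MT}, there is no
factor $q^{-c/24}$. The \emph{partition function} is the series
\begin{equation}
Z_V=\sum_{(n_e)}\ \prod_e\epsilon_e^{n_e}\cdot
\Big(\bigotimes_v\Psi_v\Big)\Big(\bigotimes_e\Pi_{n_e}\Big).\label{Z}
\end{equation}
It is multiplicative over tensor products of VOAs, and (\ref{Zeps}) and
(\ref{Zrho}) are special cases. For a trivalent scheme, $Z_V$ is a formal
power series in the $\epsilon_e$ with constant term $1$, so that
$\hat Z_V=Z_V\exp(-c\log Z_M)$ is defined.

\subsection{The two genus two formalisms as trivalent schemes}\label{SecTri}

Let $\mathcal P$ be the sphere with punctures $\infty,1,0$ and coordinates
$1/x,\log x,x$. Its amplitude is $\langle u_1,Y(U_0u_2,1)u_3\rangle$. Sewing
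$0$ to $\infty$ with parameter $q$ produces the torus $\C/\Lambda_\tau$, its
flat coordinate and its $1$-point amplitude. Thus (\ref{Zeps}), expanded in
$q_1$ and $q_2$, is the partition function of a trivalent scheme with two
copies of $\mathcal P$. The graph consists of two loops joined by a bridge,
and the parameters are $(q_1,\epsilon,q_2)$.

Let $\mathcal P'$ be the sphere with punctures $\infty,1,0$ and coordinates
$1/y,y-1,y$. The $2$-point amplitude of $u_1,u_2\in V_n$ at $w,0$ is the
$1$-point amplitude of $Y(u_1,w)u_2$ (\cite{MT1}, Lemma 3.1), and
\begin{equation*}
Y(u_1,w)u_2=\sum_{m\ge0}w^{m-2n}\sum_{u\in V_m}
\langle\bar u,Y(u_1,1)u_2\rangle\,u.
\end{equation*}
So (\ref{Zrho}), expanded in $q$ and $w$, is the partition function of the
trivalent scheme on the same graph with spheres $\mathcal P,\mathcal P'$ and
parameters $(q,w,\rho/w^2)$. The bridge imposes $z=wy$ on the flat coordinate
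$z$, so the sewn surface is that of the $\rho$-formalism.

\section{Free Bosonic Theories with a Background Charge}

\subsection{Fock modules}

Let $M^l$ be the Heisenberg VOA on $\mathfrak h=\C^l$, with
$[a(m),b(n)]=m(a,b)\delta_{m,-n}$ and real orthonormal basis $a_1,\ldots,a_l$.
For $\kappa\in\mathfrak h$ we give it the conformal vector
\begin{equation*}
\omega_\kappa=\tfrac12\sum_ia_i(-1)^2\vac+\kappa(-2)\vac,\qquad
c=l-12(\kappa,\kappa).
\end{equation*}
Let $F(p)$ be the Fock module on which $a(0)=(a,\kappa-p)$, so that
$M^l=F(\kappa)$. All the $F(p)$ have the same underlying space
$\F=\bigoplus_N\F_N$, graded by \emph{level}. It has a positive definite
Hermitian form $(\cdot|\cdot)$, linear in the second variable, with
$\|\vac\|=1$ and $a_i(n)^*=a_i(-n)$ for $n\neq0$. Tensors are given the
Hilbert tensor norm and linear maps the Hilbert--Schmidt norm, unless we say
otherwise.

With respect to $\omega_\kappa$, the adjoint of $a(n)$ in the sense of
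\cite{FHL} is $-a(-n)+2(\kappa,a)\delta_{n,0}$. Hence $F(-p)$ is the
contragredient of $F(p)$. The pairing between them is diagonal, with entries
$\pm1$, in the orthonormal basis of monomials. So transposition preserves
norms.

\subsection{A bound for amplitudes}

Formulas (\ref{Psi0}) and (\ref{Psi1}) make sense for $(M^l,\omega_\kappa)$,
although (\ref{Psi0}) now depends on the point at infinity. Given admissible
radii, we place that point outside the open disks. On a torus we allow the
trace to be taken over any $F(p)$.

\begin{proposition}\label{PropFock}
Let $\Psi$ be one of these amplitudes, let $r_j$ be admissible radii and let
$0<r<1$. The restriction of $\Psi$ to $\bigotimes_j\F_{n_j}$ has norm at most
$C\prod_j(rr_j)^{-n_j}$. The constant $C$ is independent of the $n_j$, and on
a torus it is locally uniform in $\tau$ and the $x_j$.
\end{proposition}

\pf We may take $l=1$, since $\Psi$ is a tensor product, and $r_j=1$ after
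rescaling. Write $a=a_1$. Since $L(1)a=-2\kappa\vac$,
\begin{equation*}
U(\psi_z)a=\psi'(z)a-\kappa\frac{\psi''(z)}{\psi'(z)}\vac .
\end{equation*}
Apply $\Psi$ to a tensor product of states $Y(a,z_1)\cdots Y(a,z_m)\vac$ and
use (\ref{Huang}). The result is given by Wick's theorem (for the torus, see
\cite{MT1}). It is a scalar $Z_0$ times a sum over partial matchings of the
insertions. Each pair contributes $\varpi$, and each unmatched insertion
contributes a $1$-form $\sum_m\sqrt m\,b_{jm}z^{m-1}dz$ which is holomorphic
on the $j$th disk. On the sphere $Z_0=1$ and this form is
$-\kappa\,d\log\phi_j'$. On the torus $Z_0$ is the character of $F(p)$ and the
form is $-p\,d\phi_j$.

Let $\zeta_{jm}$ denote $a(m)/\sqrt m$ acting on the $j$th factor. Normal
ordering removes the singular term in (\ref{B}), so that
\begin{equation*}
\Psi(u)=Z_0\,\big(\vac\,\big|\exp(\tfrac12\zeta^TB\zeta+b^T\zeta)u\big).
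\end{equation*}
Composing $\Psi$ with $r^{L(0)}$ on each factor replaces $B$ and $b$ by
$B_r=(r^{m+n}B_{im,jn})$ and $b_r=(r^mb_{jm})\in\ell^2$. By Lemma
\ref{LemGrunsky}, $B_r$ has operator norm at most $r^2$, and its
Hilbert--Schmidt norm is bounded in terms of $r$ and the number of punctures.
For $0\le\sigma<1$ and $\lambda\in\C$ we have
\begin{equation*}
\frac1\pi\int_\C\big|e^{\sigma\zeta^2/2+\lambda\zeta}\big|^2e^{-|\zeta|^2}d^2\zeta
\le(1-\sigma^2)^{-1/2}e^{|\lambda|^2/(1-\sigma)}.
\end{equation*}
Restrict to finitely many oscillators and diagonalize the symmetric matrix
$B_r$ by a unitary congruence. In the Bargmann model of Fock space, the last
inequality then bounds the squared norm of the composed form by
\begin{equation*}
|Z_0|^2\exp\left(\frac{\|B_r\|^2}{2(1-r^4)}+\frac{\|b_r\|^2}{1-r^2}\right),
\end{equation*}
however many oscillators are kept. $\square$

\section{The Virasoro Reflection Operator}

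In this section $l=1$, so that $\kappa,p\in\C$. Let $\ell(n)$ be the Virasoro
operators of central charge $1$ on $\F$ with $a(0)=0$. Thus
$\ell(n)^*=\ell(-n)$, and $\ell(0)=\sum_{n\ge1}a(-n)a(n)$ is the level. On
$F(p)$,
\begin{equation}
L(n)=\ell(n)-(n\kappa+p)a(n)\quad(n\ne0),\qquad
L(0)=\ell(0)+\tfrac12(p^2-\kappa^2).\label{Ln}
\end{equation}
We assume in Subsections 5.1 and 5.2 that
\begin{equation}
\delta=|\im\kappa|>0,\qquad\im\kappa\cdot\im p\ge0.\label{sign}
\end{equation}
We are going to prove the following.

\begin{theorem}\label{ThmR}
$F(-p)$ is a Verma module. The unique Virasoro homomorphism
$R=R(\kappa,p):F(-p)\to F(p)$ fixing $\vac$ is equal to its transpose, and its
restriction $R_N$ to level $N$ satisfies
\begin{itemize}
\item[(a)] $\|R_N\|\le(C/\delta)^N$, where $C$ depends only on an upper bound
for $|\kappa|+|p|$;
\item[(b)] $\limsup_{N\to\infty}\|R_N\|^{1/N}\le1$.
\end{itemize}
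\end{theorem}

$R$ is the reflection operator of Liouville theory \cite{ZZ}, which is also
the $R$-matrix of Maulik and Okounkov \cite{MO}.

\subsection{Lower bounds for the lowering operators}

For $v\in\F_N$ put
\begin{equation*}
\Xi^2=\sum_{n\ge1}\|L(n)v\|^2,\quad X_1^2=\sum_{n\ge1}\|\ell(n)v\|^2,\quad
X_2^2=\sum_{n\ge1}n^2\|a(n)v\|^2.
\end{equation*}
We will often use $\sum_{n\ge1}\|a(n)v\|^2=N\|v\|^2$.

\begin{lemma}\label{LemCoer}
$\Xi\ge\delta X_2\ge\delta\sqrt N\|v\|$.
\end{lemma}

\pf The operator
\begin{equation*}
\sum_{n\ge1}n\,a(-n)\ell(n)=\frac12\sum_{i,j\ge1}(i+j)
\big(a(-i-j)a(i)a(j)+a(-i)a(-j)a(i+j)\big)
\end{equation*}
is Hermitian. Therefore
\begin{equation*}
\im\sum_{n\ge1}n\big(a(n)v\big|L(n)v\big)
=-\sum_{n\ge1}n\im(n\kappa+p)\|a(n)v\|^2.
\end{equation*}
In absolute value, the right side is at least $\delta X_2^2$ by (\ref{sign}),
and the left side is at most $X_2\Xi$. $\square$

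\medskip
The operator used here is a variant of the Calogero--Sutherland Hamiltonian
$\sum a(-n)L(n)$ of \cite{AMOS}. The extra weight $n$ is what makes its cubic
part Hermitian.

\begin{lemma}\label{LemSuper}
$\Xi^2\ge C^{-1}N^{9/7}\|v\|^2$, where $C$ depends only on $\kappa$ and $p$.
\end{lemma}

\pf For $n\ge1$, and with the convention $a(0)=0$, we claim that
\begin{equation}
\sum_{m\ge0}(3m-2n)a(n-m)\ell(m)+\sum_{m<0}(3m-2n)\ell(m)a(n-m)
=-\tfrac12n(n+1)^2a(n).\label{null}
\end{equation}
Indeed, the normally ordered cubic part of the left side is
$\frac12\sum_{i+j+k=n}(n-3i):\!a(i)a(j)a(k)\!:$, which vanishes on
symmetrizing. Only the terms with $0\le m<n$ need reordering, and they
contribute $\sum_{i=1}^n(n-3i)\,i\,a(n)$. This proves (\ref{null}).

Take $N\ge1$ and $\|v\|=1$, so that $X_2\ge\sqrt N$. Apply (\ref{null}) to $v$
and pair with $a(n)v$. The term $m=0$ gives $-2nN\|a(n)v\|^2$. We bound the
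other terms, using the Cauchy--Schwarz inequality and the fact that $a(i)$,
$i>0$, has operator norm at most $\sqrt N$ on levels $\le N$.
\begin{itemize}
\item The right side contributes at most $2nX_2^2$.
\item The terms $0<m<n$ contribute at most $2n^{3/2}NX_1\le
2n^{3/2}\sqrt NX_1X_2$.
\item For $m>n$ the inner product is $(a(n)a(m-n)v\,|\,\ell(m)v)$, and
$3m-2n\le4n(m-n)$. These terms contribute at most $4n\sqrt NX_1X_2$.
\item For $m=-i<0$ the inner product is
\begin{equation*}
\big(\ell(i)a(n)v\big|a(n+i)v\big)=\big(a(n)\ell(i)v\big|a(n+i)v\big)-n\|a(n+i)v\|^2,
\end{equation*}
and $3i+2n\le3(n+i)$. These terms contribute at most $3\sqrt NX_1X_2+3nX_2^2$.
\end{itemize}
Hence $2nN\|a(n)v\|^2\le9n^{3/2}\sqrt NX_1X_2+5nX_2^2$. By Lemma
\ref{LemCoer} and (\ref{Ln}), $X_2\le\Xi/\delta$ and
$X_1\le\Xi+(|\kappa|+|p|)X_2$. So $\|a(n)v\|^2\le C(n/N)^{1/2}\Xi^2$. Use this
for $n\le K$, and the definition of $X_2$ for $n>K$:
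\begin{equation*}
N=\sum_{n\ge1}\|a(n)v\|^2\le C\big(K^{3/2}N^{-1/2}+K^{-2}\big)\Xi^2.
\end{equation*}
The choice $K=N^{1/7}$ gives the Lemma. $\square$

\subsection{Growth of the reflection operator}

\noindent\textbf{Proof of Theorem \ref{ThmR}.} By Lemma \ref{LemCoer}, $F(p)$
has no singular vector of positive level. Dually, $F(-p)$ is generated by
$\vac$, and it is a Verma module by comparison of dimensions. So $R$ exists
and is unique. Its transpose is another homomorphism $F(-p)\to F(p)$ fixing
$\vac$, and therefore equals $R$.

For $v\in\F_N$ and $n\ge1$ we have
\begin{equation*}
\|\ell(-n)v\|^2=\|\ell(n)v\|^2+\big(2nN+\tfrac1{12}(n^3-n)\big)\|v\|^2
\end{equation*}
and $\|a(\pm n)v\|^2\le(N+n)\|v\|^2$. Hence, on $F(p)$,
\begin{equation}
\|L(-n)v\|\le\|L(n)v\|+C_1n\sqrt{N+n}\,\|v\|,\label{updown}
\end{equation}
where $C_1$ depends only on a bound for $|\kappa|+|p|$. Applying
(\ref{updown}) and Lemmas \ref{LemCoer} and \ref{LemSuper} to columns, we see
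that they remain true with $v$ replaced by $R_N$.

Put $y_N=\|R_N\|$. The transpose of $L(n)R_N=R_{N-n}L(n)$ is $L(-n)R_{N-n}$.
So for $N\ge n$, (\ref{updown}) gives
\begin{equation*}
\|L(n)R_N\|=\|L(-n)R_{N-n}\|\le\|L(n)R_{N-n}\|+C_1n\sqrt N\,y_{N-n}.
\end{equation*}
Iterate this until the level drops below $n$, and sum over $n$. Since the sum
of the divisors of $m$ is at most $m^2$,
\begin{equation}
\sum_{n\ge1}\|L(n)R_N\|\le C_1\sqrt N\sum_{m=1}^Nm^2y_{N-m}.\label{rec}
\end{equation}
By Lemma \ref{LemCoer} the left side is at least $\delta\sqrt Ny_N$. As
$\sum m^2\theta^{-m}\le12/\theta$ for $\theta\ge2$, induction gives
$y_N\le\theta^N$ with $\theta=\max(2,12C_1/\delta)$. This proves (a).

Using Lemma \ref{LemSuper} in (\ref{rec}) instead, we obtain
\begin{equation*}
y_N\le CN^{-1/7}\sum_{m=1}^Nm^2y_{N-m}.
\end{equation*}
For any $\theta>1$ we have $CN^{-1/7}\sum_{m\geq 1} m^2\theta^{-m}\le1$ once $N$
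is large. By induction $y_N=O(\theta^N)$, which is (b). $\square$

\subsection{Poles of the reflection operator}

For $\mu\ne0$ put $p_{r,s}=(r\mu-s/\mu)/\sqrt2$. If $\mu\notin\mathbb R$ and
$i,j\ge1$, then $\kappa=p_{1,1}$ and $p=p_{i,j}$ satisfy (\ref{sign}).

\begin{lemma}\label{LemPoles}
For $i,j\ge1$, the matrix
$R_N(p_{1,1},p_{i,j})\prod_{rs\le N}p_{r+i,s+j}$ is a Laurent polynomial in
$\mu$. The product is over positive integers $r,s$.
\end{lemma}

\pf Take $\kappa=p_{1,1}$ and let $p$ vary. Let $G$ be the level $N$ Gram
matrix of the Verma module of weight $h=\frac12(p^2-\kappa^2)$, and put
$h_{r,s}=\frac12(p_{r,s}^2-\kappa^2)$. Kac's formula \cite{KR} says that
$\det G$ is a nonzero constant times $\prod_{rs\le N}(h-h_{r,s})^{P(N-rs)}$,
where $P(n)$ counts the partitions of $n$.

If $\mu^2\notin\mathbb Q$ the $h_{r,s}$ are distinct. At $h=h_{r,s}$ there is
then a singular vector of level $rs$. It generates a Verma submodule, so $G$
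has corank at least $P(N-rs)$. By the Smith normal form, $G^{-1}$ has only
simple poles in $h$. Since $\det G$ is monic in $h$ up to a constant, it
follows that $G^{-1}\prod(h-h_{r,s})$ is a polynomial in $h$ and $\mu^{\pm1}$.

The map $\iota$ from the Verma module to $F(p)$ is polynomial in $\kappa,p$,
and $R_N=\iota G^{-1}\iota^T$ by uniqueness. Thus
$R_N\prod(p-p_{r,s})(p+p_{r,s})$ is a polynomial in $p$ and $\mu^{\pm1}$. For
$\im\mu>0$, Theorem \ref{ThmR}(a) shows that $R_N$ is bounded near
$p=p_{r,s}$. So each factor $p-p_{r,s}$ divides this polynomial and may be
removed. Now set $p=p_{i,j}$. $\square$

\section{The Partition Function for Virasoro and $W$-Algebras}

Recall the set $\mathcal E$ defined by (\ref{E}). The aim of this section is
the following Theorem, together with a partial converse.

\begin{theorem}\label{ThmHol}
Let $V=W^k(\mathfrak g)$, where $t=k+h^\vee\notin\mathcal E\cup\{0\}$. If $t$ is
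a positive rational number, assume that $V$ is simple; otherwise this is
automatic. Then for every sewing scheme the series (\ref{Z}) converges
absolutely and locally uniformly on the sewing domain $\mathcal D$, and $Z_V$
is holomorphic there. The same holds for $M^l$ with its standard conformal
vector, and for tensor products of these VOAs.
\end{theorem}

\subsection{Free field realization}

Let $\mathfrak h$ be the Cartan subalgebra of $\mathfrak g$, identified with
its dual so that long roots have squared length $2$. Write $\alpha_i$ and
$s_i$ for the simple roots and reflections, $\varrho$ and $\varrho^\vee$ for
the half sums of the positive roots and coroots, and $d$ for the number of
positive roots. Put
\begin{equation*}
t=\nu^2,\qquad\kappa=\nu\varrho^\vee-\varrho/\nu,\qquad W=W^k(\mathfrak g).
\end{equation*}
Let $\hat\alpha_i=\alpha_i/|\alpha_i|$. Let $W^{(i)}\subset M^l$ be generated
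by $\alpha_i^\perp$ and the Virasoro vector
$\frac12\hat\alpha_i(-1)^2\vac+(\kappa,\hat\alpha_i)\hat\alpha_i(-2)\vac$. We
use three standard facts, due mainly to Feigin and Frenkel (\cite{FF};
\cite{FB}, Chapter 15; \cite{Ar}). \emph{Generic} means outside a countable
set.

\begin{itemize}
\item[(W1)] For every $\nu\ne0$ the Miura map embeds $W$ in $M^l$, with
conformal vector $\omega_\kappa$. The image is freely generated by states
$u_1,\ldots,u_l$ which are Laurent polynomials in $\nu$. The weight of $u_i$ is
the degree $d_i$ of a basic invariant $Q_i$ of the Weyl group, and
$u_i=Q_i(a(-1))\vac$ plus monomials with fewer than $d_i$ oscillators.
\item[(W2)] For generic $\nu$, $W=\bigcap_iW^{(i)}$.
\item[(W3)] For generic $\nu$ there is an exact sequence of $W$-modules
$0\to W\to C^0\to\cdots\to C^d\to0$, where $C^i$ is the direct sum of the
$F(\nu\varrho^\vee-\sigma\varrho/\nu)$ over Weyl group elements $\sigma$ of
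length $i$.
\end{itemize}

By (W1), the structure constants of $W$ in its PBW basis are rational in $\nu$
and regular for $\nu\ne0$. By (W3), for any weight-preserving product $x$ of
modes of $W$,
\begin{equation}
Tr_W\,x\,q^{L(0)}=\sum_\sigma\operatorname{sgn}(\sigma)\,
Tr_{F(\nu\varrho^\vee-\sigma\varrho/\nu)}\,x\,q^{L(0)}\label{Euler}
\end{equation}
for generic $\nu$. The lowest weights on the right are the integers
$(\varrho^\vee,\varrho-\sigma\varrho)$, and each coefficient of $q$ is
continuous in $\nu$. So (\ref{Euler}) holds for all $\nu\ne0$.

\subsection{A product formula for the inverse of the Li-Z metric}

Since $W_1=0$, $W$ has a normalized invariant form, and this is non-degenerate
exactly when $W$ is simple \cite{Li}. In that case we regard
$\Pi_N\in\F_N\otimes\F_N$ as a map $F(-\kappa)_N\to F(\kappa)_N$.

Let $\im\nu>0$, so that $\im\kappa$ is strictly dominant. If
$\im(p,\alpha_i)\ge0$, let $R^{(i)}(p):F(s_ip)\to F(p)$ act as
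$R((\kappa,\hat\alpha_i),(p,\hat\alpha_i))$ on the oscillators along
$\alpha_i$, and as the identity on the others. It commutes with $W^{(i)}$. For
a reduced expression $\sigma_0=s_{i_1}\cdots s_{i_d}$ of the longest element,
and for $\im p$ strictly dominant, put
\begin{equation}
\mathsf R(p)=R^{(i_1)}(p)R^{(i_2)}(s_{i_1}p)\cdots
R^{(i_d)}(s_{i_{d-1}}\cdots s_{i_1}p):F(\sigma_0p)\to F(p).\label{prod}
\end{equation}
Products of this kind are familiar from \cite{MO}. The $n$th factor involves
the component of $p$ along the positive root
$\alpha=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$, so it is defined. For
$p=\kappa$ this factor is
\begin{equation}
R(p_{1,1},p_{i,j})\otimes1,\qquad\mu=\sqrt2\,\nu/|\alpha|,\quad
i=\operatorname{ht}\alpha,\quad j=\operatorname{ht}\alpha^\vee.\label{factor}
\end{equation}
By Lemma \ref{LemPoles}, $\mathsf R(\kappa)_N$ extends to a rational function
of $\nu$. Its nonzero poles have $t$ positive and rational.

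\begin{proposition}\label{PropPi}
$W$ is simple unless $t$ is a positive rational number. Whenever $W$ is simple,
$\mathsf R(\kappa)_N$ is regular at $\nu$ and equal to $\Pi_N$.
\end{proposition}

\pf First take $\nu$ generic with $\im\nu>0$. By (W2), $\mathsf R(p)$ is a
$W$-homomorphism. We show that it does not depend on the reduced expression.

Fix $N\ge1$ and a regular $p_0\in\mathfrak h$, and consider $F(-xp_0)$ as
$x\to\infty$. By (W1), the mode of $u_i$ which lowers the level by $n\ge1$,
divided by $x^{d_i-1}$, tends on $\F_N$ to $(\nabla Q_i(p_0))(n)$. The
gradients $\nabla Q_i(p_0)$ form a basis of $\mathfrak h$, so these limits have
no common kernel. Hence, for $p$ outside a proper algebraic subset, no nonzero
vector of $F(p)_N$ is killed by all level-lowering modes of $W$. Now the
difference of two products (\ref{prod}) vanishes at level $0$. At the lowest
level where it is nonzero, its image is killed by all those modes. So the two
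products agree for a dense set of $p$, and by continuity for all $p$.

Put $\mathsf R=\mathsf R(\kappa):F(-\kappa)\to M^l$. The image of
$R^{(i)}(\kappa)$ is $W^{(i)}$, because the source of $R(\kappa,\kappa)$ is a
Verma module. Any $s_i$ can begin a reduced expression for $\sigma_0$, so the
image of $\mathsf R$ lies in $\bigcap_iW^{(i)}=W$. By Theorem \ref{ThmR},
$R^{(i)}(p)^T=R^{(i)}(-s_ip)$. Thus $\mathsf R^T$ is the product for the
reversed expression at $-\sigma_0\kappa=\kappa$, and $\mathsf R^T=\mathsf R$.
Therefore $\mathsf R$ factors through a $W$-homomorphism $W'\to W$, where $W'$
is the contragredient module. Compose it with the map $W\to W'$ given by the
invariant form. The result is an endomorphism of $W$ fixing $\vac$, hence the
identity. We have shown that
\begin{equation*}
\mathsf R(\kappa)_N=\iota_NG_N^{-1}\iota_N^T,
\end{equation*}
where $\iota_N$ and $G_N$ are the Miura map and the Gram matrix in the PBW
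basis of $W_N$. This is an identity of rational functions of $\nu$. For
$\nu\ne0$ both $G_N$ and $\iota_N$ are regular, and $\iota_N$ is injective. So
$G_N$ is invertible at $\nu$ if and only if $\mathsf R(\kappa)_N$ is regular
there. $\square$

\begin{proposition}\label{PropSub}
If $W$ is simple and $t\notin\mathcal E$, then
$\limsup_{N\to\infty}\|\Pi_N\|^{1/N}\le1$.
\end{proposition}

\pf On $\F_N$, the factor (\ref{factor}) has operator norm at most
$\max_{n\le N}\|R_n\|$. Also $\dim\F_N$ grows subexponentially. So if
$\nu\notin\mathbb R$, the result follows from Proposition \ref{PropPi} and
Theorem \ref{ThmR}(b).

There remains a value $t_0>0$. Take $0<\eta<t_0/2$ and regard $\Pi_N$ as a
meromorphic function of $t$ on the disk $|t-t_0|\le\eta$. It is regular at
$t_0$. By Lemma \ref{LemPoles} and (\ref{factor}), its poles are removed by the
factor $\prod(t-n/m)^d$, taken over pairs of positive integers with
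\begin{equation*}
mn\le CN,\qquad0<|t_0-n/m|\le\eta.
\end{equation*}
Here $C$ depends only on $\mathfrak g$. The logarithm of the norm of a
holomorphic function is subharmonic, so
\begin{equation*}
\frac1N\log\|\Pi_N(t_0)\|\le\frac1{2\pi}\int_0^{2\pi}\frac1N
\log\|\Pi_N(t_0+\eta e^{i\theta})\|\,d\theta
+\frac dN\sum_{m,n}\log\frac\eta{|t_0-n/m|}.
\end{equation*}
By Theorem \ref{ThmR}(a), the integrand is bounded above by
$d\log(C'/|\sin\theta|)$, with $C'$ independent of $N$. By the case already
treated, its upper limit is at most $0$ when $\sin\theta\ne0$. Fatou's lemma
shows that the integral has upper limit at most $0$.

In the sum we have $m^2\le2CN/t_0$. By Lemma \ref{LemDio} of the Appendix, the
last term therefore has upper limit at most $10dC\eta/t_0$. Now let
$\eta\to0$. $\square$

\subsection{Holomorphic properties}

\noindent\textbf{Proof of Theorem \ref{ThmHol}.} Fix a point of $\mathcal D$.
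Choose radii $r_j$ which are admissible throughout a neighborhood of it, and
$r<1$ such that $|\epsilon_e|\le r^4r_jr_{\bar j}$ there.

An amplitude of $W$ on a sphere is the restriction of an amplitude of
$(M^l,\omega_\kappa)$, and we may put the point at infinity where we please. By
(\ref{Euler}), an amplitude of $W$ on a torus is a finite sum of restrictions
of amplitudes of Fock modules. So Proposition \ref{PropFock} applies at every
vertex. By Proposition \ref{PropSub}, $\|\Pi_n\|\le Cr^{-n}$. The general term
of (\ref{Z}) is therefore holomorphic and bounded by
\begin{equation*}
C\prod_e|\epsilon_e|^{n_e}(r^2r_jr_{\bar j})^{-n_e}r^{-n_e}\le C\prod_er^{n_e}.
\end{equation*}
For $M^l$ with $\kappa=0$ we have $\|\Pi_n\|^2=\dim\F_n$, and the same argument
applies. Tensor products follow by multiplicativity. $\square$

\begin{corollary}\label{CorVir}
Let $V$ be the simple Virasoro VOA of central charge $c=13-6t-6/t$, where
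$t\notin\mathcal E$ and $V$ is not a minimal model. Then
$Z^{(2)}_{V,\epsilon}$ and $Z^{(2)}_{V,\rho}$ are holomorphic on
$\mathcal D^\epsilon$ and $\mathcal D^\rho$. This applies to every
$c\in\C\setminus(-\infty,1]$. $\square$
\end{corollary}

The minimal models are $C_2$-cofinite, and so are covered by \cite{G}.

\subsection{Divergence}

\begin{theorem}\label{ThmDiv}
There is a dense $G_\delta$ set of irrational $t>0$ with the following
property. For the Virasoro VOA of central charge $13-6t-6/t$, the series
(\ref{Zeps}) has radius of convergence zero for a dense set of
$(\tau_1,\tau_2)\in\mathbb H_1\times\mathbb H_1$.
\end{theorem}

\pf Let $V=W^k(\mathfrak{sl}_2)$. The coefficient of $\epsilon^N$ in
(\ref{Zeps}) is
\begin{equation*}
z_N(t)=\Psi_{\tau_1}^TG_N(t)^{-1}\Psi_{\tau_2},
\end{equation*}
where $\Psi_\tau$ is the vector of $1$-point amplitudes of the PBW basis of
$V_N$. By (\ref{Euler}) and Wick's theorem, $\Psi_\tau$ is continuous in $t>0$
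and holomorphic in $\tau$.

Let $t_0=m/n$ with $m,n\ge2$ coprime. We use the following facts about the
minimal model \cite{W}. The maximal ideal $I$ of $V$ is generated by a singular
vector $u$ of weight $N=(m-1)(n-1)$. A highest weight $h$ occurs for $V/I$ if
and only if the zero mode $o(u)$ kills highest weight vectors of weight $h$.
These weights are
\begin{equation*}
\frac{(rm-sn)^2-(m-n)^2}{4mn},\qquad1\le r<n,\quad1\le s<m.
\end{equation*}
They are all less than $N$, since $|rm-sn|<N<mn$. So $o(u)$ acts on $u$ itself
by a nonzero scalar. As $o(u)V_N\subset I_N=\C u$, this scalar is the
coefficient of $q^N$ in $f(\tau)=Z^{(1)}_V(u,\tau)$. Hence $f$ is not
identically zero.

The symmetric matrix $G_N(t_0)$ has kernel $\C u$, so its adjugate is a nonzero
multiple of $uu^T$. Also $U_0u=u$. As $t\to t_0$, therefore,
$z_N(t)\det G_N(t)$ tends to a nonzero multiple of $f(\tau_1)f(\tau_2)$. If
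this product is nonzero then $|z_N(t)|\to\infty$.

Choose a countable dense set $T\subset\mathbb H_1$ avoiding the zeros of the
countably many functions $f$. For $\tau_1,\tau_2\in T$ and a positive integer
$K$, consider the irrational $t>0$ such that $|z_N(t)|>K^N$ for some $N\ge1$.
This set is open in the positive irrationals, and it is dense because the
$t_0$ are dense. By Baire's theorem the intersection of all these sets is a
dense $G_\delta$. $\square$

\section{Comparison of Partition Functions in Different Formalisms}

We return to an arbitrary VOA $V$ with a non-degenerate Li-Z metric. Changes of
local coordinate are expected to affect sewing only through the conformal
anomaly \cite{FS}, \cite{S}. This has been established at genus zero in
\cite{H}, and it underlies the projectively flat connection on conformal blocks
\cite{TUY}, \cite{G}. We use the same Ward identity, but obtain from it a
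scalar equation for $Z_V$. Thus no finiteness of conformal blocks is required.

\begin{theorem}\label{ThmComp}
Consider two trivalent schemes of genus $g\geq 2$ with the same graph, and let
$Z^0_V,Z^1_V$ be their partition functions. There are a germ of a biholomorphic
map $\Phi$ of $(\C^{3g-3},0)$, with each $\Phi_e(\epsilon)/\epsilon_e$
holomorphic and non-vanishing, and a germ of a holomorphic function $A$ with
$A(0)=0$. They depend only on the schemes and have the following properties.
\begin{itemize}
\item[(a)] The surfaces sewn with parameters $\epsilon$ in the first scheme and
$\Phi(\epsilon)$ in the second are isomorphic, by a map which matches the
sewing circles up to homotopy.
\item[(b)] For every $V$, as formal power series,
\begin{equation*}
Z^1_V(\Phi(\epsilon))=e^{cA(\epsilon)}Z^0_V(\epsilon),\qquad
\hat Z^1_V(\Phi(\epsilon))=\hat Z^0_V(\epsilon).
\end{equation*}
\end{itemize}
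\end{theorem}

\pf Using M\"obius maps, we may assume that the two schemes have the same
finite punctures. Rescaling a local coordinate only rescales a sewing
parameter. So we may also assume that $\phi^0_j$ and $\phi^1_j$ have the same
derivative at $0$, and that for $|s|<2$ the maps
$\phi_j=(1-s)\phi^0_j+s\phi^1_j$ are univalent on $|z|<2$ with disjoint images.
Let $Z$ be the partition function of the scheme with parameter $s$.

For $\xi=\sum\xi_nz^{n+1}$, write $L_j[\xi]=\sum\xi_nL_j(n)$ for the
corresponding operator at the $j$th puncture. Write $\langle x\rangle$ for the
series (\ref{Z}) with an operator $x$ inserted. We have
$\partial_s\phi_j=\phi_j'\eta_j$ with $\eta_j=\sum_{n\ge1}\eta_{j,n}z^{n+1}$.
Since $U$ is a homomorphism,
\begin{equation}
\partial_sZ=\sum_j\langle L_j[\eta_j]\rangle.\label{ds}
\end{equation}
By (\ref{Ishi}),
\begin{equation}
\langle L_j(n)\rangle=\epsilon_e^n\langle L_{\bar j}(-n)\rangle\quad(n\ge1),
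\qquad\langle L_j(0)\rangle=\epsilon_e\partial_{\epsilon_e}Z.\label{edge}
\end{equation}

Let $\xi$ be a rational vector field on $\mathcal S_v$ with poles only at the
punctures, and let $\xi_j(z)\partial_z$ be its expansion in $z_j$. Inserting
$\omega$ at a variable point of $\mathcal S_v$ gives a quadratic differential
with poles only at the punctures. Multiply it by $\xi$ and apply the residue
theorem. By (\ref{Huang}) we obtain the Ward identity
\begin{equation}
\sum_{j\in v}\Psi_v\circ L_j[\xi_j]=\frac c{12}\sum_{j\in v}
\Res_{z=0}\big(\xi_j\{\phi_j,z\}\big)\,\Psi_v.\label{Ward}
\end{equation}

We now choose $\xi$ on every sphere. The coefficients
$\xi^-=(\xi_{j,n})_{n\le-1}$ can be prescribed freely, and they determine
$\xi$, because there are exactly three punctures. Explicitly, the field with a
single such coefficient $\xi_{j,n}=1$ is
\begin{equation*}
\Res_{z=0}\left(\frac{\phi_j'(z)^2z^{n+1}}{x-\phi_j(z)}
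\prod_{i\in v}\frac{x-x_i}{\phi_j(z)-x_i}\right)\partial_x.
\end{equation*}
Take the integral of the same expression over $|z|=3/2$. It equals this field
outside the contour, and this field minus $z_j^{n+1}\partial_{z_j}$ inside it.
On the disks $|z_i|\le5/4$ it is bounded uniformly in $n\le-1$. Hence the map
$K$ which sends $\xi^-$ to $(\xi_{j,n})_{n\ge0}$ is bounded on $\ell^1$, and it
is holomorphic in $s$. We impose the equations
\begin{equation}
\xi_{\bar j,-n}=\epsilon_e^n(\eta_{j,n}-\xi_{j,n})\qquad(n\ge1).\label{lin}
\end{equation}
They have the form $\xi^-=E(\eta-K\xi^-)$, where $E$ has operator norm at most
$\max_e|\epsilon_e|$. For $|s|\le3/2$ and small $\epsilon$, the Neumann series
gives a solution which is holomorphic in $(s,\epsilon)$ and vanishes at
$\epsilon=0$. Moreover $\xi_{j,-n}$ is divisible by $\epsilon_e^n$ and bounded
by $C|\epsilon_e|^n$. So $\xi$ is holomorphic outside the disks
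$|z_j|\le|\epsilon_e|$, and each of its Taylor coefficients in $\epsilon$ is a
rational vector field to which (\ref{Ward}) applies. Put
\begin{equation*}
f_e=\xi_{j,0}+\xi_{\bar j,0},\qquad
\gamma=\frac1{12}\sum_j\Res_{z=0}\xi_j\{\phi_j,z\}.
\end{equation*}
These functions of $(s,\epsilon)$ are holomorphic, vanish at $\epsilon=0$ and
do not depend on $V$.

By (\ref{ds}) and (\ref{Ward}),
$\partial_sZ=\sum_j\langle L_j[\eta_j-\xi_j]\rangle+c\gamma Z$. The nonzero
modes cancel in pairs by (\ref{edge}) and (\ref{lin}), leaving
\begin{equation}
\Big(\partial_s+\sum_ef_e\,\epsilon_e\partial_{\epsilon_e}\Big)Z=c\gamma Z.\label{pde}
\end{equation}
Let $\Phi_s(\epsilon)$ be the solution of $\dot\epsilon_e=f_e\epsilon_e$ with
$\Phi_0(\epsilon)=\epsilon$. It exists for $0\le s\le1$ if $\epsilon$ is small.
Integrating (\ref{pde}) along this flow gives the first identity in (b), with
$\Phi=\Phi_1$ and $A=\int_0^1\gamma(s,\Phi_s(\epsilon))\,ds$. The second
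follows on dividing by the $c$th power of the case $V=M$.

For (a), let the points of each sphere move with velocity $\xi$ while
$(s,\epsilon)$ follows the flow. Then $\dot z_j=\xi_j(z_j)-\eta_j(z_j)$. On the
annulus where $z_jz_{\bar j}=\epsilon_e$, (\ref{lin}) gives
\begin{equation*}
\dot z_j/z_j+\dot z_{\bar j}/z_{\bar j}=\xi_{j,0}+\xi_{\bar j,0}
=\dot\epsilon_e/\epsilon_e.
\end{equation*}
So the motion respects the sewing relations, and it defines a holomorphic
vector field on the total space of the family of sewn surfaces. The fibres are
compact, and the flow of this field gives the required isomorphisms. $\square$

\begin{corollary}\label{CorEq}
Let $(q_1,\epsilon,q_2)=\Phi(q,w,\rho/w^2)$ be the change of parameters which
identifies the surfaces of the $\rho$- and $\epsilon$-formalisms. Then
\begin{equation*}
\hat Z^{(2)}_{V,\epsilon}(\tau_1,\tau_2,\epsilon)=\hat Z^{(2)}_{V,\rho}(\tau,w,\rho)
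\end{equation*}
as formal power series in $q,w,\rho/w^2$, for every $V$. For $V$ as in Theorem
\ref{ThmHol}, the two sides are holomorphic on $\mathcal D^\epsilon$ and
$\mathcal D^\rho$ respectively, and they agree as functions when
$q,w,\rho/w^2$ are small.
\end{corollary}

\pf The first statement follows from Subsection \ref{SecTri} and Theorem
\ref{ThmComp}. By the determinant formulas of \cite{MT}, $Z_M$ does not vanish
on either domain. Its logarithm is defined by continuation from $\epsilon=0$ or
$\rho=0$. Now apply Theorem \ref{ThmHol} to the two formalisms and to the two
trivalent schemes. $\square$

\begin{remark}
\rm Since $\Phi$ and $A$ converge, convergence of $Z_V$ near $\epsilon=0$ is a
property of $V$ and the graph alone. In particular, for the VOAs of Theorem
\ref{ThmDiv}, the expansion of $Z^{(2)}_{V,\rho}$ in $q,w,\rho/w^2$ converges
on no polydisk about the origin.
\end{remark}

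\section{Final Remarks}

For a lattice VOA, the common value in Corollary \ref{CorEq} is the Siegel
theta function of \cite{MT}. The discrepancy between the unnormalized partition
functions which was found there for free bosons is the factor $e^{cA}$, and we
now see that it is the same for all VOAs of central charge $c$. We make no
claim that $\hat Z_V$ is a modular form in general, and our comparison of
schemes is local, near a maximally degenerate curve.

Theorems \ref{ThmHol} and \ref{ThmDiv}, together with \cite{G}, show that the
Virasoro central charges for which holomorphy on $\mathcal D^\epsilon$ fails
form a residual subset of $(-\infty,1]$ of Hausdorff dimension zero. We have
not shown that it fails for \emph{every} $t\in\mathcal E$. Nor do we treat
proper quotients of $W^k(\mathfrak g)$, or affine VOAs at generic level. For
the latter one would need an analog of Lemma \ref{LemSuper}.

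\section{Appendix}

Here we prove the estimate used in Proposition \ref{PropSub}.

\begin{lemma}\label{LemDio}
Let $t>0$, $t\notin\mathcal E$ and $\eta>0$. As $K\to\infty$,
\begin{equation*}
\sum_{1\le m\le K}\ \sum_{n:\ 0<|t-n/m|\le\eta}\log\frac\eta{|t-n/m|}
\le5\eta K^2+o(K^2).
\end{equation*}
\end{lemma}

\pf Let $\Delta_m$ be the distance from $mt$ to the nearest integer. For fixed
$m$ the summand is $\log(\eta m/|mt-n|)$. The nearest integer $n$ contributes
at most $\eta m+\log(1/\Delta_m)$, or nothing if $\Delta_m=0$. The others
contribute at most
\begin{equation*}
2\sum_{i\ge0}\log^+\frac{\eta m}{i+1/2}\le4\int_0^{\eta m}\log\frac{\eta m}x\,dx=4\eta m.
\end{equation*}
So it suffices to show that the sum of $\log(1/\Delta_m)$, over $m\le K$ with
$\Delta_m\ne0$, is $o(K^2)$. This is clear for rational $t$.

Let $t$ be irrational. The terms with $\Delta_m\ge1/(2K)$ contribute at most
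$K\log(2K)$. If $m,m'\le K$ are two of the remaining indices, with nearest
integers $n,n'$, then $|mn'-m'n|\le m\Delta_{m'}+m'\Delta_m<1$. So all the
fractions $n/m$ are equal to one reduced fraction $n_0/m_0$. There are thus at
most $K/m_0$ remaining indices, and each has $\Delta_m\ge\Delta_{m_0}$. Since
$\Delta_{m_0}<1/(2K)$, we have $m_0\to\infty$ with $K$. As $t\notin\mathcal E$,
it follows that $\log(1/\Delta_{m_0})=o(m_0^2)$. These terms therefore
contribute $o(Km_0)=o(K^2)$. $\square$

\end{document}
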